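\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pd}{\partial}
\newcommand{\pdb}{\bar\partial}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Alexandrov surfaces which minimize a Laplace eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $k\geq 1$ we find all compact Alexandrov surfaces of curvature at least one whose $k$th Laplace eigenvalue has the smallest possible value, namely that of the unit sphere. A minimizer homeomorphic to the sphere is round, unless $k=\ell^2$, when the spindles with cone angle at least $2\pi(1-1/\ell)$ also occur. The only other minimizers are the lunes for $k=1$, the hemisphere for $k=1,2,4,5,9$, and the round projective plane for $k=4,5$. This proves a conjecture of Tiwari and settles the equality case of the comparison theorem of Lin, Wang and Xu. As applications, we obtain a pinching theorem for every eigenvalue whose index is not a square, and a gap theorem for harmonic functions of polynomial growth on three-manifolds.
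\end{abstract}

\maketitle

\section{Introduction}\label{se1}

In polar coordinates, the Laplace operator of the unit sphere $\Sph^2$ is
$$\Delta_0=\pd_r^2+\cot r\,\pd_r+\frac{1}{\sin^2 r}\,\pd_\theta^2 .$$
The spherical harmonics of degree $\ell$ form a space of dimension $2\ell+1$ and satisfy $-\Delta_0 Y=\ell(\ell+1)Y$. Thus, if we list the eigenvalues of a compact surface $X$ with multiplicity as $0=\lambda_0(X)<\lambda_1(X)\leq\lambda_2(X)\leq\cdots$, then
\begin{equation}\label{round}
\lambda_k(\Sph^2)=\ell(\ell+1)\qquad\text{for}\qquad \ell^2\leq k\leq \ell^2+2\ell .
\end{equation}
By the theorems of Lichnerowicz and Obata \cite{Ob}, the unit sphere is the unique minimizer of $\lambda_1$ among smooth closed surfaces with Gauss curvature $K\geq1$. Whether it minimizes all the eigenvalues was a long-standing question, see Colding and Minicozzi \cite{CM} and Milman \cite{Mi}. Lin, Wang and Xu \cite{LWX} recently answered it by proving that
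\begin{equation}\label{comp}
\lambda_k(X)\geq\lambda_k(\Sph^2),\qquad k\geq1,
\end{equation}
for every smooth two-sphere $X$ with $K\geq 1$, and that equality for one $k$ forces $X$ to be round.

The class of smooth metrics is not closed, and the natural setting for the minimization problem is the class of Alexandrov surfaces of curvature $\geq1$. The inequality \eqref{comp} persists there, but new minimizers appear. The basic examples are the \emph{spindles} $\Sph^2_\alpha$, given by the metrics
\begin{equation}\label{spindle}
dr^2+\alpha^2\sin^2 r\,d\theta^2,\qquad 0\leq r\leq\pi,\quad \theta\in\Rset/2\pi\Zset,\quad 0<\alpha<1,
\end{equation}
which have two cone points of angle $2\pi\alpha$ and satisfy $\lambda_1=2$. For $k=1$, Ketterer \cite{Ke} showed in much greater generality that equality occurs only for spherical suspensions. For the last index $k=\ell^2+2\ell$ in each block \eqref{round}, it is proved in \cite[Theorem 1.10]{LWX} that the round sphere is the only Alexandrov sphere for which equality holds. For the first index $k=\ell^2$, Tiwari \cite{Ti} found that equality holds on $\Sph^2_\alpha$ precisely when $\alpha\geq1-1/\ell$. He also showed that minimizing sequences do not collapse when $k\geq2$, and he conjectured that the absolutely continuous part of the curvature measure of any minimizer is its area measure \cite[Conjecture 1.6]{Ti}.

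Our purpose is to determine all minimizers for all $k$. Let $N_X(\ell)$ be the number of eigenvalues of $X$ in $[0,\ell(\ell+1)]$, so that $N_{\Sph^2}(\ell)=(\ell+1)^2$. The rigidity theorem in \cite{LWX} says that $N_X(\ell)\leq\ell^2+2\ell$ when $X$ is an Alexandrov sphere of curvature $\geq 1$ which is not round. We prove in Theorem~\ref{th:main} that in fact
\begin{equation}\label{gap}
N_X(\ell)\leq \ell^2+1,
\end{equation}
and that equality holds only for the spindles with $\alpha\geq1-1/\ell$. Tiwari's conjecture follows. Moreover, the round sphere is the unique minimizer of $\lambda_k$ among Alexandrov spheres if and only if $k$ is not a perfect square.

The singular problem differs from the smooth one in an essential way. If a smooth metric with $K\geq1$ is not round, then $K>1$ on an open set, and no eigenfunction can vanish there. On an Alexandrov surface the excess curvature may be carried by a finite set, a curve or a Cantor set, and the spindles show that an eigenvalue need not feel it. The argument in \cite{LWX} starts from $N_X(\ell)=(\ell+1)^2$, which makes a full space of $2\ell+1$ holomorphic sections available. The hypothesis $N_X(\ell)>\ell^2$ guarantees only one.

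We use the chain of Darboux transformations introduced in \cite{LWX}, which leads from functions to sections of the $\ell$th power of the holomorphic tangent bundle. The new step is to count the eigenfunctions which remain eigenfunctions at every stage of the chain. One such function is enough to confine the excess curvature to finitely many points. At each of these points, the holomorphic section at the end of the chain vanishes to order at least $\ell$, apart from some resonant orders. We show that every resonant order is offset by a missing zero mode in the chain. Since the section has only $2\ell$ zeros, at most two cone points are possible.

Section~\ref{se2} contains the construction of the chain and the counting argument. In Section~\ref{se3} we study the curvature measure and the cone points, and we prove \eqref{gap}. Section~\ref{se4} treats disks and projective planes, and gives the applications to almost extremal metrics and to harmonic functions.

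\section{Darboux transformations of the Laplacian on Alexandrov spheres}\label{se2}

The constructions in the first two subsections are due to Lin, Wang and Xu \cite{LWX}. We include short proofs of the properties we need.

\subsection{Conformal factors and their regularization}\label{ss2.1}

By an \emph{Alexandrov sphere} we mean an Alexandrov surface $X$ of curvature $\geq1$ which is homeomorphic to $\Sph^2$. We use the following standard description, see \cite{Re}, \cite{LWX} and \cite[Section 2]{Ti}. Let $g_0$ and $dA_0$ be the round metric and its area measure. Then $X$ is isometric to $(\Sph^2,wg_0)$, where $w=e^{2u}$ and $u\in L^1$. Its area measure is $dA=w\,dA_0$, and its curvature measure $\omega=(1-\Delta_0u)\,dA_0$ has total mass $4\pi$ and satisfies
\begin{equation}\label{curv}
\omega\geq dA,\qquad \beta(p):=\frac{\omega(\{p\})}{2\pi}<1\quad\text{for all }p.
\end{equation}
The numbers $\lambda_k(X)$ are the eigenvalues of the form $\int|\nabla f|^2dA_0$, with domain $H^1(\Sph^2)$, in the space $L^2(dA)$. In a holomorphic coordinate $z=x+iy$ we write the metric as $\rho\,|dz|^2$, and then
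\begin{equation}\label{local}
dA=\rho\,dx\,dy,\qquad \omega=-2\,\pd\pdb\log\rho\;dx\,dy,
\end{equation}
where $\pd=\pd/\pd z$ and $\pdb=\pd/\pd\bar z$.

Up to an additive constant, $u(p)=-\frac1{2\pi}\int\log|p-p'|\,d\omega(p')$, where $|p-p'|$ is the chordal distance. Hence $w$ is bounded below by a positive constant, and $\nabla u\in L^{q}$ for $q<2$. By Jensen's inequality, for every $q>0$ the function $w^q$ is locally integrable outside the finite set
$$\Sigma_q=\{p:\ q\,\beta(p)\geq1\}.$$
In particular, $w\in L^q(\Sph^2)$ for some $q>1$.

For $t>0$ put $u_t=e^{t\Delta_0}u-t$ and $w_t=e^{2u_t}$. From \eqref{curv} and Jensen's inequality we get
$$1-\Delta_0u_t\geq e^{t\Delta_0}(e^{2u})\geq w_t,\qquad \pd_tu_t=\Delta_0u_t-1\leq0 .$$
Therefore the smooth metrics $w_tg_0$ have $K\geq1$, and $w_t$ increases to $w$ almost everywhere as $t\downarrow0$.

\subsection{The chain of operators}\label{ss2.2}

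Let $T^m$, $m\geq0$, be the $m$th power of the holomorphic tangent bundle of $\Sph^2$. It has degree $2m$, and its holomorphic sections form a space of dimension $2m+1$. We identify a section with its coefficient in the frame $(\pd/\pd z)^{\otimes m}$. Let $\cH_m$ be the Hilbert space of measurable sections with
$$\|f\|^2=\int|f|^2\rho^{m+1}\,dx\,dy<\infty,$$
and define an operator from $\cH_m$ to $\cH_{m+1}$ by
\begin{equation}\label{B}
B_mf=2\rho^{-1}\pdb f .
\end{equation}
Both expressions are independent of the coordinate. The domain of $B_m$ consists of all $f\in\cH_m$ for which the distribution $\pdb f$ is a function and \eqref{B} belongs to $\cH_{m+1}$.

If $D_m$ is the operator \eqref{B} of the round metric and $|\cdot|_0$ is the round pointwise norm, then $B_m=w^{-1}D_m$ and
$$\|f\|^2=\int|f|_0^2\,w^{m+1}dA_0,\qquad \|B_mf\|^2=\int|D_mf|_0^2\,w^m\,dA_0 .$$
Since $w$ is bounded below and $D_m$ is elliptic, $B_m$ is closed and $\Dom B_m\subset H^1$. The domain contains the smooth sections supported outside $\Sigma_{m+1}$, so it is dense. Testing against such sections we see that, for $m\geq 1$ and $h\in\Dom B_{m-1}^*$,
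\begin{equation}\label{adj}
\rho^m B_{m-1}^*h=-2\,\pd(\rho^mh)\qquad\text{as distributions outside }\Sigma_m .
\end{equation}
The kernel of $B_m$ is the space of holomorphic sections of finite norm, and thus
\begin{equation}\label{rm}
r_m:=\dim\ker B_m\leq2m+1 .
\end{equation}

We consider the self-adjoint operators on $\cH_m$ given by
$$A_m=B_m^*B_m+m(m+1)\quad(m\geq0),\qquad C_m=B_{m-1}B_{m-1}^*+m(m-1)\quad(m\geq1).$$
The operator $C_m$ is the Darboux transform of $A_{m-1}$, obtained by exchanging the two factors. We have $\Dom B_0=H^1(\Sph^2)$ and $\|B_0f\|^2=\int|\nabla f|^2dA_0$, so the eigenvalues of $A_0$ are the numbers $\lambda_k(X)$.

\begin{proposition}\label{pr:order}
For $m\geq1$ we have $C_m\geq A_m$ in the sense of quadratic forms. That is, $\Dom B_{m-1}^*\subset\Dom B_m$ and
\begin{equation}\label{order}
\|B_{m-1}^*h\|^2\geq\|B_mh\|^2+2m\|h\|^2\qquad\text{for }h\in\Dom B_{m-1}^* .
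\end{equation}
\end{proposition}

\begin{proof}
For a smooth metric both domains are $H^1$, and \eqref{local}, \eqref{B}, \eqref{adj} give
$$B_{m-1}B_{m-1}^*=B_m^*B_m+2mK .$$
So the statement holds for the metrics $w_tg_0$. We pass to the limit by the device of increasing weights, familiar from H\"ormander's $L^2$ theory \cite{Ho}.

By \cite[Theorem VI.2.21]{Ka}, the statement is equivalent to
\begin{equation}\label{inv}
\langle(B_{m-1}B_{m-1}^*+1)^{-1}b,b\rangle-\langle(B_m^*B_m+2m+1)^{-1}b,b\rangle\leq0\quad\text{for all }b\in\cH_m .
\end{equation}
The left-hand side is the minimum of
$$\|s\|^2+\|b-B_{m-1}s\|^2+\|B_mv\|^2+(2m+1)\|v\|^2-2\re\langle b,v\rangle$$
over $s\in\Dom B_{m-1}$ and $v\in\Dom B_m$. With $\phi=wb$, this expression equals $Q_w(s,v)-L_w(v)$, where
\begin{align*}
Q_w(s,v)&=\int\Big(|s|_0^2\,w^m+|\phi-D_{m-1}s|_0^2\,w^{m-1}\\
&\qquad\qquad+|D_mv|_0^2\,w^m+(2m+1)|v|_0^2\,w^{m+1}\Big)dA_0,\\
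L_w(v)&=2\re\int\langle\phi,v\rangle_0\,w^m\,dA_0 .
\end{align*}

Keep $\phi$ fixed and replace $w$ by $w_t$, $0<t\leq1$. Since $\int|\phi|_0^2w_t^{m-1}dA_0\leq\|b\|^2$, the smooth case provides $s_t,v_t\in H^1$ with
$$Q_{w_t}(s_t,v_t)\leq L_{w_t}(v_t)\leq\|b\|^2+\int|v_t|_0^2\,w_t^{m+1}dA_0 .$$
It follows that $Q_{w_t}(s_t,v_t)$ is bounded. As $w_t\geq w_1$, the sections $s_t$ and $v_t$ are bounded in $H^1$. Along a sequence $t\to0$ they converge, weakly in $H^1$ and almost everywhere, to sections $s$ and $v$.

The sections $w_t^{(m+1)/2}v_t$ are bounded in $L^2$, so they converge weakly to $w^{(m+1)/2}v$. By dominated convergence, $w_t^{(m-1)/2}\phi\to w^{(m-1)/2}\phi$ in $L^2$. Hence $L_{w_t}(v_t)\to L_w(v)$. For fixed $\tau>0$, weak lower semicontinuity and the monotonicity of the weights give
$$Q_{w_\tau}(s,v)\leq\liminf_{t\to0}Q_{w_\tau}(s_t,v_t)\leq\liminf_{t\to0}Q_{w_t}(s_t,v_t)\leq L_w(v).$$
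Letting $\tau\downarrow0$ we obtain $Q_w(s,v)\leq L_w(v)<\infty$. Thus $s\in\Dom B_{m-1}$, $v\in\Dom B_m$, and \eqref{inv} holds.
\end{proof}

\subsection{Eigenfunctions which pass through the chain}\label{ss2.3}

From now on we fix $\ell\geq1$ and set $\Lambda=\ell(\ell+1)$. For a nonnegative self-adjoint operator $P$, let $E(P)$ be its spectral subspace for $[0,\Lambda]$, and let $N(P)=\dim E(P)$. In particular, $N(A_0)=N_X(\ell)$. We need a version of the min-max principle which keeps track of common eigenvectors.

\begin{lemma}\label{le:minmax}
Let $C\geq A\geq0$ be self-adjoint operators with $N(A)<\infty$, and let $G$ be a subspace of $\ker(A-\Lambda)$. Then
$$N(C)-\dim\big(G\cap\ker(C-\Lambda)\big)\leq N(A)-\dim G .$$
\end{lemma}

\begin{proof}
Let $F$ be the orthogonal complement of $G$ in $E(A)$, and let $v\in E(C)\cap F^\perp$. Then $v\in G\oplus E(A)^\perp$, and therefore
$$\Lambda\|v\|^2\leq\|A^{1/2}v\|^2\leq\|C^{1/2}v\|^2\leq\Lambda\|v\|^2 .$$
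Equality in the first step means that $v\in G$, and equality in the last step means that $Cv=\Lambda v$. Since $E(C)\cap F^\perp$ has codimension at most $\dim F$ in $E(C)$, the lemma follows.
\end{proof}

\begin{definition}\label{de:G}
Let $G_\ell=\ker B_\ell$, and for $m=\ell,\ell-1,\dots,1$ let
$$G_{m-1}=\{f\in\ker(A_{m-1}-\Lambda):\ B_{m-1}f\in G_m\}.$$
For $f\in G_0$ we write $f_0=f$ and $f_m=B_{m-1}f_{m-1}$, where $1\leq m\leq \ell$.
\end{definition}

The section $f_\ell$ is holomorphic, and the equation $A_{m-1}f_{m-1}=\Lambda f_{m-1}$ reads
\begin{equation}\label{down}
B_{m-1}^*f_m=\big(\Lambda-m(m-1)\big)f_{m-1},\qquad 1\leq m\leq\ell .
\end{equation}
The constants on the right are positive. Hence the linear map $f\mapsto f_\ell$ is injective on $G_0$.

\begin{proposition}\label{pr:count}
For every Alexandrov sphere $X$ we have
\begin{equation}\label{count}
N_X(\ell)\leq r_0+r_1+\cdots+r_{\ell-1}+\dim G_0\leq\ell^2+\dim G_0 .
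\end{equation}
\end{proposition}

\begin{proof}
Let $1\leq m\leq\ell$. By \eqref{order}, $\ker B_{m-1}^*=0$. The polar decomposition of $B_{m-1}$ therefore shows that $C_m$ is unitarily equivalent to the restriction of $A_{m-1}$ to $(\ker B_{m-1})^\perp$. Since $\Lambda>m(m-1)$, we obtain
$$N(A_{m-1})=r_{m-1}+N(C_m),$$
and $B_{m-1}$ is an isomorphism from $\ker(A_{m-1}-\Lambda)$ onto $\ker(C_m-\Lambda)$. In particular, it maps $G_{m-1}$ onto $G_m\cap\ker(C_m-\Lambda)$. If $N(A_m)<\infty$, then Proposition~\ref{pr:order} and Lemma~\ref{le:minmax} yield
$$N(A_{m-1})-\dim G_{m-1}\leq r_{m-1}+N(A_m)-\dim G_m .$$
Finally, $A_\ell=B_\ell^*B_\ell+\Lambda$, so $N(A_\ell)=\dim G_\ell<\infty$. Descending induction on $m$ gives the first inequality in \eqref{count}, and \eqref{rm} gives the second.
\end{proof}

\section{Minimizers among Alexandrov spheres}\label{se3}

\subsection{The curvature measure}\label{ss3.1}

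We first show that a single nonzero element of $G_0$ determines the curvature outside a finite set.

\begin{proposition}\label{pr:finite}
If $f\in G_0$ and $f\neq0$, then the measure $\omega-dA$ is supported in the zero set of $f_\ell$. In particular, if $N_X(\ell)>\ell^2$, then $\omega-dA$ has finite support.
\end{proposition}

\begin{proof}
We work in a coordinate chart. By \eqref{adj} and \eqref{down} with $m=\ell$,
$$\pd(\rho^\ell f_\ell)=-\ell\rho^\ell f_{\ell-1}\qquad\text{outside }\Sigma_\ell .$$
Outside the finite set $\Sigma_{4\ell}$ we have $\rho^\ell\in L^4_{\mathrm{loc}}$, while $\nabla\log\rho\in L^{4/3}_{\mathrm{loc}}$. Truncating $\log\rho$ from above and passing to the limit, we see that the chain rule $\pd(\rho^\ell)=\ell\rho^\ell\,\pd\log\rho$ is valid there. Since $f_\ell$ is holomorphic, we conclude that
\begin{equation}\label{top}
-\ell f_{\ell-1}=\pd f_\ell+\ell f_\ell\,\pd\log\rho\qquad\text{almost everywhere.}
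\end{equation}
Both sides of \eqref{top} are locally integrable in the whole chart, so we may apply $2\pdb$ in the sense of distributions. Using $2\pdb f_{\ell-1}=\rho f_\ell$ and \eqref{local}, we find that
$$f_\ell\,(\omega-dA)=0 .$$
As $f_\ell\neq0$, it has at most $2\ell$ zeros. The last assertion now follows from \eqref{count}.
\end{proof}

\begin{remark}
A minimizer of $\lambda_k$ with $\ell^2\leq k\leq\ell^2+2\ell$ satisfies $N_X(\ell)\geq k+1>\ell^2$. Thus Proposition~\ref{pr:finite} already proves \cite[Conjecture 1.6]{Ti}, and it also excludes singular continuous curvature. The idea of recovering $\omega-dA$ from holomorphic sections of $T^\ell$ appears in \cite{LWX}, where it is applied when $\omega$ has no atoms and $N_X(\ell)=(\ell+1)^2$.
\end{remark}

\subsection{Cone points}\label{ss3.2}

In this subsection we assume that
\begin{equation}\label{cone}
\omega=dA+2\pi\sum_{i=1}^n\beta_i\,\delta_{p_i},\qquad 0<\beta_i<1,
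\end{equation}
where $n\geq0$ and the points $p_i$ are distinct. Since $\omega$ has mass $4\pi$ and the area is positive,
\begin{equation}\label{GB}
\beta_1+\cdots+\beta_n<2 .
\end{equation}
Away from the points $p_i$ we have $\Delta_0u=1-e^{2u}$, and $e^{2u}\in L^q$ for some $q>1$. By elliptic regularity the metric is smooth there, with $K=1$. A conformal metric of curvature one and finite area on a punctured disk takes the form
\begin{equation}\label{normal}
\rho=\frac{4\alpha^2|z|^{2\alpha-2}}{(1+|z|^{2\alpha})^2},\qquad\alpha>0,
\end{equation}
in a suitable holomorphic coordinate centered at the puncture \cite[Proposition 4]{Br}. Comparing \eqref{local} and \eqref{cone}, we see that $\alpha=1-\beta_i$ at $p_i$.

\begin{lemma}\label{le:order}
Let $f\in G_0$, $f\neq0$, and let $j$ be the order of vanishing of $f_\ell$ at $p_i$. Then either $j\geq\ell$, or $j=\ell-m+m\beta_i$ for some $m\in\{1,\dots,\ell\}$.
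\end{lemma}

\begin{proof}
We use the coordinate in \eqref{normal} and put $\beta=\beta_i$, $\xi=|z|^{2\alpha}$. Then
$$z\,\pd\xi=\alpha\xi,\qquad z\,\pd\log\rho=-\beta-\frac{2\alpha\xi}{1+\xi}.$$
By \eqref{adj} and \eqref{down}, on a punctured neighborhood of $p_i$ we have
$$f_{m-1}=c_m\big(\pd f_m+m f_m\,\pd\log\rho\big),$$
where $c_m$ is a nonzero constant. Suppose that $f_m=z^a\,\Phi_m(z,\xi)$, where $a\in\Zset$ and $\Phi_m$ is holomorphic near $(0,0)$. Then $f_{m-1}=z^{a-1}\Phi_{m-1}(z,\xi)$, with
$$\Phi_{m-1}=c_m\Big(a-m\beta+z\frac{\pd}{\pd z}+\alpha\xi\frac{\pd}{\pd\xi}-\frac{2m\alpha\xi}{1+\xi}\Big)\Phi_m .$$
In this formula $z$ and $\xi$ are independent variables. It shows that $\Phi_{m-1}$ is holomorphic near $(0,0)$ and that $\Phi_{m-1}(0,0)=c_m(a-m\beta)\Phi_m(0,0)$.

We start from $f_\ell=z^j\Phi_\ell(z)$ with $\Phi_\ell(0)\neq0$, so that $a=j-\ell+m$ at stage $m$. After $\ell$ steps we arrive at
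$$f_0=z^{j-\ell}\,\Phi_0(z,\xi),\qquad \Phi_0(0,0)=c\prod_{m=1}^\ell(j-\ell+m-m\beta),\qquad c\neq0 .$$
If $j<\ell$, then $z^{j-\ell}$ is not square integrable near $0$. Since $f_0\in L^2$, one of the factors in the product must vanish.
\end{proof}

\begin{proposition}\label{pr:cone}
If \eqref{cone} holds, then
\begin{equation}\label{conebound}
N_X(\ell)\leq\ell^2+\max(2\ell+1-n\ell,\,0)-\sum_{i=1}^n\sum_{m=1}^\ell\big(\lceil m\beta_i\rceil-1\big).
\end{equation}
\end{proposition}

\begin{proof}
Consider a holomorphic section of $T^{m-1}$ which vanishes to order $a$ at $p_i$. It has finite norm near $p_i$ if and only if $|z|^{2a-2m\beta_i}$ is integrable, that is, if and only if $a\geq\lfloor m\beta_i\rfloor$. By \eqref{GB} we have $\sum_i\lfloor m\beta_i\rfloor\leq2m-1$. Since $T^{m-1}$ has degree $2m-2$, it follows that
\begin{equation}\label{loss}
r_{m-1}=2m-1-\sum_{i=1}^n\lfloor m\beta_i\rfloor .
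\end{equation}

Next, let $W=\{f_\ell:f\in G_0\}$, and let $e_i$ be the number of $m\in\{1,\dots,\ell\}$ for which $m\beta_i$ is an integer. By Lemma~\ref{le:order}, at most $e_i$ integers smaller than $\ell$ occur as orders of vanishing at $p_i$ of elements of $W$. Hence the elements which vanish to order at least $\ell$ at $p_i$ form a subspace of codimension at most $e_i$ in $W$. The holomorphic sections of $T^\ell$ which vanish to order at least $\ell$ at all $n$ points form a space of dimension $\max(2\ell+1-n\ell,0)$. Therefore
\begin{equation}\label{gain}
\dim G_0=\dim W\leq\max(2\ell+1-n\ell,\,0)+\sum_{i=1}^ne_i .
\end{equation}
It remains to substitute \eqref{loss} and \eqref{gain} into \eqref{count}, and to note that
\[
\sum_{m=1}^\ell\lfloor m\beta_i\rfloor-e_i=\sum_{m=1}^\ell\big(\lceil m\beta_i\rceil-1\big).\qedhere
\]
\end{proof}

\subsection{Spindles and the classification}\label{ss3.3}

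The spectrum of the spindle \eqref{spindle} is found by separation of variables, see \cite[Section 4]{Ti}. For $j\in\Zset$ and an integer $i\geq0$, put $\mu=|j|/\alpha$. The functions
\begin{equation}\label{modes}
e^{\sqrt{-1}\,j\theta}\,(\sin r)^{\mu}\,P_i^{(\mu,\mu)}(\cos r),
\end{equation}
where $P_i^{(\mu,\mu)}$ is a Jacobi polynomial, form a complete system of eigenfunctions with eigenvalues $(\mu+i)(\mu+i+1)$. Such an eigenvalue is at most $\ell(\ell+1)$ if and only if $|j|\leq(\ell-i)\alpha$. Writing $m=\ell-i$ and $\beta=1-\alpha$, we get
\begin{equation}\label{spcount}
N_{\Sph^2_\alpha}(\ell)=\sum_{m=0}^\ell\big(2\lfloor m\alpha\rfloor+1\big)=\ell^2+1-2\sum_{m=1}^\ell\big(\lceil m\beta\rceil-1\big).
\end{equation}
Thus \eqref{conebound} is an equality for every spindle and every $\ell$.

\begin{theorem}\label{th:main}
Let $X$ be an Alexandrov sphere of curvature $\geq1$ which is not isometric to $\Sph^2$.
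\begin{enumerate}
\item[(i)] For every $\ell\geq1$ we have $N_X(\ell)\leq\ell^2+1$. Equality holds if and only if $X$ is isometric to a spindle $\Sph^2_\alpha$ with $\alpha\geq1-1/\ell$.
\item[(ii)] For every $k\geq1$ we have $\lambda_k(X)\geq\lambda_k(\Sph^2)$. Equality holds if and only if $k=\ell^2$ for some integer $\ell\geq 1$ and $X$ is isometric to a spindle $\Sph^2_\alpha$ with $\alpha\geq1-1/\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $N_X(\ell)>\ell^2$. By Proposition~\ref{pr:finite} and \eqref{curv}, the curvature measure has the form \eqref{cone}, and $n\geq1$ because $X$ is not round. If $n\geq3$, then $2\ell+1-n\ell\leq0$, and \eqref{conebound} gives $N_X(\ell)\leq\ell^2$, a contradiction. So $n=1$ or $n=2$.

By Troyanov's classification \cite{Tr}, a metric of curvature one on the sphere cannot have exactly one cone point, and such a metric with exactly two cone points of angles less than $2\pi$ is a spindle. Hence $X=\Sph^2_\alpha$. Formula \eqref{spcount} shows that $N_{\Sph^2_\alpha}(\ell)\leq\ell^2+1$, with equality if and only if $\ell(1-\alpha)\leq1$. This proves (i).

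For (ii), choose $\ell$ with $\ell^2\leq k\leq\ell^2+2\ell$. By \eqref{round}, the inequality $\lambda_k(X)\leq\lambda_k(\Sph^2)$ means that $N_X(\ell)\geq k+1$. By (i), this happens if and only if $k=\ell^2$ and $X=\Sph^2_\alpha$ with $\alpha\geq1-1/\ell$. In that case $N_X(\ell)=k+1$, so $\lambda_k(X)$ is the largest eigenvalue in $[0,\ell(\ell+1)]$. It equals $\ell(\ell+1)$, which is the eigenvalue of \eqref{modes} for $j=0$ and $i=\ell$.
\end{proof}

\section{Other surfaces and applications}\label{se4}

\subsection{Disks and projective planes}\label{ss4.1}

Now let $X$ be any compact two-dimensional Alexandrov space of curvature $\geq1$. It is a topological surface, possibly with boundary \cite{BGP}, and its Laplacian carries the natural (Neumann) boundary condition.

If $X$ is closed and orientable, then it is a sphere by the Gauss--Bonnet formula. Otherwise, let $\tilde X$ be the double of $X$ if the boundary is nonempty, and the orientation cover of $X$ if it is empty. Then $\tilde X$ is a closed Alexandrov surface of curvature $\geq1$; for the double this is Perelman's doubling theorem \cite{Pe}. Its Euler characteristic $2\chi(X)$ is positive, so $\tilde X$ is a sphere. We have $X=\tilde X/\sigma$ for an orientation-reversing isometric involution $\sigma$, and the eigenfunctions of $X$ are the $\sigma$-invariant eigenfunctions of $\tilde X$. The quotient of $\Sph^2_\alpha$ by $\theta\mapsto-\theta$ is the \emph{lune} of angle $\pi\alpha$.

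\begin{theorem}\label{th:all}
Let $X$ be a compact two-dimensional Alexandrov space of curvature $\geq1$, and let $k\geq1$. Then $\lambda_k(X)\geq\lambda_k(\Sph^2)$, and equality holds exactly in the following cases:
\begin{enumerate}
\item[(a)] $X$ is the unit sphere and $k$ is arbitrary;
\item[(b)] $X$ is a spindle $\Sph^2_\alpha$ and $k=\ell^2$, where $\alpha\geq1-1/\ell$;
\item[(c)] $X$ is the unit hemisphere and $k\in\{1,2,4,5,9\}$;
\item[(d)] $X$ is the projective plane of constant curvature one and $k\in\{4,5\}$;
\item[(e)] $X$ is a lune of angle less than $\pi$ and $k=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Theorem~\ref{th:main}, we may assume that $X=\tilde X/\sigma$. Let $\ell^2\leq k\leq\ell^2+2\ell$, and suppose that $\lambda_k(X)\leq\ell(\ell+1)$. Then
\begin{equation}\label{quot}
N_{\tilde X}(\ell)\geq N_X(\ell)\geq k+1\geq\ell^2+1,
\end{equation}
so $\tilde X$ is round or is a spindle with $\alpha\geq1-1/\ell$.

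If $\tilde X$ is round, then $\sigma$ is a reflection or the antipodal map. On the hemisphere, the eigenvalue $m(m+1)$ has multiplicity $m+1$, so $N_X(\ell)=(\ell+1)(\ell+2)/2$. This exceeds $\ell^2$ only for $\ell=1,2,3$, where it equals $3,6,10$, and we obtain (c). On the projective plane only the even degrees occur, so $N_X(\ell)$ equals $(\ell+1)(\ell+2)/2$ for even $\ell$ and $\ell(\ell+1)/2$ for odd $\ell$. This exceeds $\ell^2$ only for $\ell=2$, and we obtain (d).

If $\tilde X=\Sph^2_\alpha$, then all the inequalities in \eqref{quot} are equalities. Hence $k=\ell^2$, and every eigenfunction of $\tilde X$ with eigenvalue at most $\ell(\ell+1)$ is $\sigma$-invariant. For $\ell\geq2$ we have $1/\alpha\leq\ell/(\ell-1)\leq\ell$, so this applies to $\cos r$ and to $e^{\sqrt{-1}\,\theta}(\sin r)^{1/\alpha}$. These two functions separate the points of $\tilde X$, which is impossible because $\sigma$ is not the identity. Thus $\ell=1$ and $\sigma$ preserves $r$. Since $\sigma$ reverses orientation, it is a reflection in $\theta$, and we obtain (e).

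In each of these cases, the spectra just described show that $\lambda_k(X)=\ell(\ell+1)$.
\end{proof}

\subsection{Almost extremal metrics and harmonic functions}\label{ss4.2}

The classification of singular minimizers has consequences for smooth manifolds. For $k=3$ and $k=2$, the next statement is the two-dimensional case of the pinching theorems of Petersen \cite{Pet} and Aubry \cite{Au}, respectively.

\begin{corollary}\label{co:pinch}
Let $k\geq2$, and let $g_1,g_2,\dots$ be smooth metrics on the two-sphere with $K\geq1$ and $\lambda_k(g_j)\to\lambda_k(\Sph^2)$. If $k$ is not a square, then the sequence converges to the unit sphere in the Gromov--Hausdorff sense. If $k=\ell^2$, then each of its limit points is the unit sphere or a spindle with $\alpha\geq1-1/\ell$.
\end{corollary}

\begin{proof}
The sequence is precompact \cite{BGP}. By \cite[Theorem 5.1]{Ti}, along a subsequence with areas tending to zero we would have $\liminf\lambda_k(g_j)\geq k(k+1)>\lambda_k(\Sph^2)$. So every limit point $X$ is two-dimensional, and it is an Alexandrov sphere by the stability theorem \cite{Pe}. The area measures converge \cite{BGP}, and hence so do the eigenvalues \cite{GMS}. Thus $\lambda_k(X)=\lambda_k(\Sph^2)$, and Theorem~\ref{th:main} applies.
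\end{proof}

Finally, let $M$ be a complete three-manifold with nonnegative sectional curvature and Euclidean volume growth, and let $h_\ell(M)$ be the dimension of the space of harmonic functions on $M$ with polynomial growth of degree at most $\ell$. As shown in \cite{LWX}, with the help of a theorem of Huang, the tangent cone of $M$ at infinity is the cone over an Alexandrov sphere $X$ of curvature $\geq 1$, this sphere is round only if $M=\Rset^3$, and
$$h_\ell(M)\leq N_X(\ell).$$
It is deduced there that $h_\ell(M)<h_\ell(\Rset^3)=(\ell+1)^2$ unless $M=\Rset^3$. Theorem~\ref{th:main}(i) shows that the dimension drops by at least $2\ell$.

\begin{corollary}\label{co:harm}
Let $M$ be as above and not isometric to $\Rset^3$. Then $h_\ell(M)\leq\ell^2+1$ for every integer $\ell\geq1$. Moreover, $h_\ell(M)\leq\ell^2$ unless the tangent cone at infinity is the product of a line and a two-dimensional cone of angle at least $2\pi(1-1/\ell)$.
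\end{corollary}

\begin{thebibliography}{99}

\bibitem{Au} E. Aubry, \emph{Pincement sur le spectre et le volume en courbure de Ricci positive}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 387--405.

\bibitem{Br} R. L. Bryant, \emph{Surfaces of mean curvature one in hyperbolic space}, Ast\'erisque \textbf{154--155} (1987), 321--347.

\bibitem{BGP} Yu. Burago, M. Gromov and G. Perelman, \emph{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992), no. 2, 1--58.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Weyl type bounds for harmonic functions}, Invent. Math. \textbf{131} (1998), 257--298.

\bibitem{GMS} N. Gigli, A. Mondino and G. Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. (3) \textbf{111} (2015), 1071--1129.

\bibitem{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

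\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{Ke} C. Ketterer, \emph{Obata's rigidity theorem for metric measure spaces}, Anal. Geom. Metr. Spaces \textbf{3} (2015), 278--295.

\bibitem{LWX} S. Lin, H. Wang and G. Xu, \emph{Eigenvalues on spheres}, arXiv:2607.11544.

\bibitem{Mi} E. Milman, \emph{Spectral estimates, contractions and hypercontractivity}, J. Spectr. Theory \textbf{8} (2018), 669--714.

\bibitem{Ob} M. Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan \textbf{14} (1962), 333--340.

\bibitem{Pe} G. Perelman, \emph{Alexandrov's spaces with curvatures bounded from below II}, preprint, 1991.

\bibitem{Pet} P. Petersen, \emph{On eigenvalue pinching in positive Ricci curvature}, Invent. Math. \textbf{138} (1999), 1--21.

\bibitem{Re} Yu. G. Reshetnyak, \emph{Two-dimensional manifolds of bounded curvature}, in: Geometry IV, Encyclopaedia Math. Sci. \textbf{70}, Springer, Berlin, 1993, 3--163.

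\bibitem{Ti} A. Tiwari, \emph{Minimizers of Laplace eigenvalues under a lower curvature bound}, arXiv:2609.02808.

\bibitem{Tr} M. Troyanov, \emph{Metrics of constant curvature on a sphere with two conical singularities}, in: Differential Geometry (Pe\~n\'iscola, 1988), Lecture Notes in Math. \textbf{1410}, Springer, Berlin, 1989, 296--306.

\end{thebibliography}

\end{document}
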